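\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dGH}{d_{\mathrm{GH}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Short lattice vectors and collapse of closed flat manifolds]{Short lattice vectors and collapse\\ of closed flat manifolds}
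\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Bettiol, Derdzinski, Mossa, and Piccione that identifies the Gromov--Hausdorff limit of a closed flat manifold collapsed along a subspace foliation. The argument rests on the pigeonhole principle and on rounding coefficients in a basis of lattice vectors.
\end{abstract}
\maketitle

\section{Introduction}

A closed flat manifold remains flat when its metric is shrunk along a parallel distribution. Bettiol, Derdzinski, Mossa, and Piccione~\cite{BDMP} determined the Gromov--Hausdorff limit of this deformation. The main difficulty is that the leaves of the distribution need not be closed, in which case more directions collapse than were shrunk. In this paper, we describe the collapsing directions as the span of the lattice vectors that become short, and read off the limit from this description.

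Write the given closed flat manifold as $M_\pi=\R^n/\pi$, where $\pi\subset\Iso(\R^n)$ is a Bieberbach group, so that its metric $g$ is induced by the Euclidean one. Let $L_\pi\subset\R^n$ be the lattice of translations in $\pi$, and $H_\pi\subset\mathsf O(n)$ the holonomy group, formed by the linear parts of elements of $\pi$. If $W\subset\R^n$ is an $H_\pi$-invariant subspace, then the images $\F_W(u)\subset M_\pi$ of the affine subspaces $W+u$ are the leaves of the \emph{subspace foliation} $\F_W$. Shrinking these leaves produces the flat metrics
\begin{equation*}
g^s_W=s^2g|_{T\F_W}\oplus g|_{T\F_W^\perp},\quad s>0.
\end{equation*}
A subspace is \emph{$L_\pi$-generated} if it is spanned by vectors of $L_\pi$. The \emph{$L_\pi$-closure} $\widehat W$ is the smallest such subspace that contains $W$; its existence and $H_\pi$-invariance are part of what we prove. Endowing the leaf space $M_\pi/\F_{\widehat W}$ with the $g$-distance between leaves, the main result of \cite{BDMP} reads:

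\begin{mainthm}[Bettiol--Derdzinski--Mossa--Piccione]\label{thm:A}
Let $W\subset\R^n$ be any $H_\pi$-invariant subspace, and $P\colon\R^n\to\widehat W^\perp$ be the orthogonal projection. Then
\begin{equation}\label{eq:phi}
\varphi\colon\pi\longrightarrow\Iso\big(\widehat W^\perp\big),\quad \varphi(A,v)=\big(A|_{\widehat W^\perp},Pv\big),
\end{equation}
is a homomorphism whose image $\pi^\perp$ is a crystallographic group, and $M_\pi/\F_{\widehat W}$ is isometric to the flat orbifold $\widehat W^\perp/\pi^\perp$. As $s\searrow0$, the manifolds $(M_\pi,g^s_W)$ converge to this orbifold in Gromov--Hausdorff sense.
\end{mainthm}

The proof in \cite[Sec.~2--5]{BDMP} constructs $\widehat W$ from the closure of the image of $L_\pi$ in $\R^n/W$. It uses the structure of closed subgroups of vector spaces, adapted $\mathbb Z$-bases, and an induction on the rank to find small $\mathbb Z$-bases of dense subgroups. The resulting density statement is turned into a diameter estimate by a covering argument, and distances are then compared by lifting and projecting curves.

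We replace these steps with the formula
\begin{equation}\label{eq:key}
\widehat W=\spn\{\ell\in L_\pi:\dist(\ell,W)<\varepsilon\}\quad\text{for all small }\varepsilon>0,
\end{equation}
which is proved in a few lines with the pigeonhole principle. It makes the $H_\pi$-invariance of $\widehat W$ evident. It also provides a basis of $\widehat W$ made of lattice vectors of $g^s_W$-length less than $\varepsilon$, once $s$ is small. Rounding coefficients in this basis shows that any displacement along $\widehat W$ costs at most $n\varepsilon$ in $(M_\pi,g^s_W)$, and convergence follows. No closed subgroups, $\mathbb Z$-bases, or density theorems are needed.

The tools are classical. The pigeonhole argument is Dirichlet's, and the device of taking the span of short vectors and rounding coefficients appears in Siegel's treatment of subgroups of $\R^n$ and Kronecker's theorem~\cite[Lecture~VI]{Siegel}. Our contribution is to use them to obtain $\widehat W$ and the metric estimate together. From \cite{BDMP}, we keep the identification of leaves with $\pi^\perp$-orbits, and the plan of comparing distances via the projection onto the leaf space.

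Two earlier results are closely related, though neither is used here. Bettiol, Derdzinski, and Piccione~\cite[Thm.~A]{BDP} proved that limits of closed flat manifolds are flat orbifolds, by means of equivariant Gromov--Hausdorff convergence. Walczak~\cite[Thm.~3.1]{Walczak} showed that shrinking the leaves of a foliation of a compact manifold yields a metric quotient of its leaf space. These results do not compute the limit in terms of $\pi$ and $W$.

For completeness, we also deduce the other two main results of \cite{BDMP}. Denote by $G_W(u)\subset\pi$ the subgroup that preserves $W+u$. As in \cite[Def.~6.1]{BDMP}, the leaf $\F_W(u)$ is called \emph{exceptional} if $G_W(u)\not\subset G_W(u')$ for some $u'$.

\begin{mainthm}[Bettiol--Derdzinski--Mossa--Piccione]\label{thm:B}
If $W$ is $H_\pi$-invariant and $L_\pi$-generated, then each of the following conditions implies the others:
\begin{enumerate}[\rm (i)]
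\item The orbifold $M_\pi/\F_W$ is a closed flat manifold, and the projection of $M_\pi$ onto it is a fiber bundle;
\item The leaves of $\F_W$ are pairwise isometric;
\item No leaf of $\F_W$ is exceptional;
\item If $(A,v)\in\pi$ and $A|_{W^\perp}\neq\Id$, then $Pv\notin\mathrm{Im}(A-\Id)$.
\end{enumerate}
\end{mainthm}

Call a collapsed limit of $M_\pi$ \emph{nontrivial} if its dimension is neither $0$ nor $n$. The circle has no such limits, so we make explicit the hypothesis $n\neq1$ below.

\begin{mainthm}[Bettiol--Derdzinski--Mossa--Piccione]\label{thm:C}
If $n\geq3$ is odd, then $M_\pi$ has nontrivial collapsed limits $M_\pi/\F_{W_1}$ and $M_\pi/\F_{W_2}$ in different affine equivalence classes.
\end{mainthm}

Unlike Theorems~\ref{thm:A} and \ref{thm:B}, this last statement depends on a deep result, the reducibility theorem of Hiss and Szczepa\'nski~\cite{HS}, as it does in \cite{BDMP}.

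Section~\ref{sec:prelim} fixes notation and lists the standard facts we use. Formula \eqref{eq:key} is established in Section~\ref{sec:closure}, and Theorem~\ref{thm:A} in Section~\ref{sec:collapse}. Theorems~\ref{thm:B} and \ref{thm:C} are derived in Sections~\ref{sec:smooth} and \ref{sec:two}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
The pair $(A,v)$ stands for the isometry $x\mapsto Ax+v$, and $P_U$ for the orthogonal projection onto a subspace $U\subset\R^n$. The symbols $|\cdot|$ and $\dist$ always refer to the Euclidean metric. A \emph{lattice} is the subgroup generated by a basis of $\R^n$. A subset of $\R^n$ is \emph{locally finite} if it has finitely many points in each ball; this is the case for any finite union of cosets of a lattice.

\subsection{Crystallographic groups}
A group $\Gamma$ of isometries of a Euclidean space $E$ is \emph{crystallographic} if it is discrete and some compact set meets all of its orbits. The quotient $E/\Gamma$, with the distance $\inf_{\gamma\in\Gamma}|x-\gamma y|$ between the orbits of $x$ and $y$, is then a compact flat orbifold. Its singular points are the orbits with nontrivial stabilizer. Thus, it is a closed flat manifold exactly when $\Gamma$ acts freely, in which case $\Gamma$ is a \emph{Bieberbach group}.

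The first Bieberbach Theorem, see e.g.~\cite[Ch.~I]{Charlap}, states that if $\pi\subset\Iso(\R^n)$ is crystallographic, then $L_\pi$ is a lattice and $H_\pi\cong\pi/L_\pi$ is finite. Hence the orbit $\pi\cdot0=\{v:(A,v)\in\pi\}$ is a finite union of cosets of $L_\pi$. Moreover, $H_\pi$ preserves $L_\pi$, because $(A,v)(\Id,\ell)(A,v)^{-1}=(\Id,A\ell)$.

\subsection{Gromov--Hausdorff distance}\label{sub:GH}
If a surjective map between compact metric spaces $X$ and $Y$ changes all distances by at most $\eta$, then $\dGH(X,Y)\leq\eta/2$. Indeed, its graph is a correspondence of distortion at most $\eta$, see \cite[Thm.~7.3.25]{BBI}.

\section{Lattice-closure via short vectors}\label{sec:closure}

In this section, we prove \eqref{eq:key} for an arbitrary lattice $L\subset\R^n$ and subspace $W$.

Suppose that a subspace $U$ has a basis $\ell_1,\dots,\ell_k\in L$, and that $\|\cdot\|$ is a seminorm on $\R^n$. Given $u=\sum t_i\ell_i\in U$, we may \emph{round} it to $\ell=\sum\lfloor t_i\rfloor\ell_i$, which satisfies
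\begin{equation}\label{eq:round}
\ell\in L\cap U\quad\text{and}\quad\|u-\ell\|\leq\|\ell_1\|+\dots+\|\ell_k\|.
\end{equation}
Note that $\ell_1,\dots,\ell_k$ need not generate the group $L\cap U$. A first consequence is the following standard fact, cf.~\cite[Sec.~4]{DP} and \cite[Lemma~4.11]{BDMP}.

\begin{lemma}\label{lem:finite}
If $U$ is $L$-generated and $X$ is a finite union of cosets of $L$, then $P_{U^\perp}(X)$ is locally finite.
\end{lemma}

\begin{proof}
Fix a basis $\ell_1,\dots,\ell_k\in L$ of $U$, and set $C=\sum|\ell_i|$. Given $x\in X$, round $P_Ux$ to $\ell\in L\cap U$. The point $x-\ell\in X$ has the same projection onto $U^\perp$ as $x$, and $|x-\ell|\leq|P_{U^\perp}x|+C$ by \eqref{eq:round}. So each point of $P_{U^\perp}(X)$ of norm at most $R$ is the projection of one of the finitely many points of $X$ of norm at most $R+C$.
\end{proof}

\begin{proposition}\label{prop:closure}
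Given a subspace $W\subset\R^n$, the subspace
\begin{equation*}
V_\varepsilon=\spn\{\ell\in L:\dist(\ell,W)<\varepsilon\}
\end{equation*}
is, for all sufficiently small $\varepsilon>0$, the smallest $L$-generated subspace containing $W$. In particular, the $L$-closure $\widehat W$ exists, and is invariant under every orthogonal map that preserves $L$ and $W$.
\end{proposition}

\begin{proof}
The subspaces $V_\varepsilon$ can only shrink as $\varepsilon$ decreases. For dimension reasons, there is $\varepsilon_0>0$ such that they all equal the same $L$-generated subspace $V$ for $\varepsilon\leq\varepsilon_0$.

Let $w\in W$ and $0<\varepsilon\leq\varepsilon_0$. As $\R^n/L$ is compact, two terms of the sequence $w,2w,3w,\dots$ are less than $\varepsilon$ apart modulo $L$. That is, $|qw-\ell|<\varepsilon$ for some integer $q\geq1$ and some $\ell\in L$. Then $\ell\in V_\varepsilon=V$, so $\dist(w,V)\leq|w-\ell/q|<\varepsilon$. Letting $\varepsilon\searrow0$ gives $w\in V$. Thus, $W\subset V$.

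Now let $U\supset W$ be $L$-generated. By Lemma~\ref{lem:finite}, there is $0<\varepsilon\leq\varepsilon_0$ such that every $\ell\in L\setminus U$ has $\varepsilon\leq|P_{U^\perp}\ell|=\dist(\ell,U)\leq\dist(\ell,W)$. Hence $V=V_\varepsilon\subset U$.
\end{proof}

\section{Leaf spaces and collapse}\label{sec:collapse}

In this section, we prove Theorem~\ref{thm:A}. Let $W$ be $H_\pi$-invariant, and denote by $[x]\in M_\pi$ the image of $x\in\R^n$. By Proposition~\ref{prop:closure}, $\widehat W$ is $H_\pi$-invariant. So $P=P_{\widehat W^\perp}$ commutes with $H_\pi$, and the map \eqref{eq:phi} satisfies
\begin{equation}\label{eq:equiv}
P(\gamma x)=\varphi(\gamma)(Px)\quad\text{for all }\gamma\in\pi,\ x\in\R^n.
\end{equation}

\subsection{The leaf space}
We first identify the candidate for the limit, essentially as in \cite[Prop.~4.12, Thm.~4.13]{BDMP}.

\begin{proposition}\label{prop:leafspace}
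The map $\varphi$ is a homomorphism, $\pi^\perp=\varphi(\pi)$ is crystallographic, and the surjection
\begin{equation*}
\Phi\colon M_\pi\longrightarrow\widehat W^\perp/\pi^\perp,\quad\Phi[x]=\pi^\perp\cdot Px,
\end{equation*}
induces an isometry from $M_\pi/\F_{\widehat W}$ onto $\widehat W^\perp/\pi^\perp$.
\end{proposition}

\begin{proof}
Since $P$ is onto, \eqref{eq:equiv} shows that $\varphi$ is a homomorphism, that $\Phi$ is well defined and onto, and that $P$ takes a compact set meeting all $\pi$-orbits to one meeting all $\pi^\perp$-orbits. The elements of $\pi^\perp$ have finitely many linear parts, and their translation parts lie in $P(\pi\cdot0)$, which is locally finite by Lemma~\ref{lem:finite}. Therefore $\pi^\perp$ is discrete, hence crystallographic.

The preimage in $\R^n$ of the leaf through $[y]$ is $\pi\cdot y+\widehat W=P^{-1}(\pi^\perp\cdot Py)$, so the leaves of $\F_{\widehat W}$ are the fibers of $\Phi$. By \eqref{eq:equiv}, the distance $\delta$ of $\widehat W^\perp/\pi^\perp$ satisfies
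\begin{equation}\label{eq:delta}
\delta(\Phi[x],\Phi[y])=\inf_{\gamma\in\pi}|P(x-\gamma y)|=\dist\big(x,\pi\cdot y+\widehat W\big).
\end{equation}
The right side is the $g$-distance from $[x]$ to the leaf through $[y]$. The left side depends only on the leaves through $[x]$ and $[y]$, so it is the distance between these leaves.
\end{proof}

\subsection{Convergence}
The metric $g^s_W$ lifts to the constant metric on $\R^n$ with norm given by $|z|_s^2=s^2|P_Wz|^2+\dist(z,W)^2$. Its distance function is therefore
\begin{equation}\label{eq:rho}
\rho^s([x],[y])=\inf_{\gamma\in\pi}|x-\gamma y|_s.
\end{equation}
Since $W\subset\widehat W$, we have
\begin{equation}\label{eq:norms}
|Pz|_s=|Pz|\leq|z|_s\quad\text{for all }z\in\R^n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:leafspace}, only the convergence remains to be shown. Given a small $\varepsilon>0$, Proposition~\ref{prop:closure} provides a basis $\ell_1,\dots,\ell_k\in L_\pi$ of $\widehat W$ with $\dist(\ell_i,W)<\varepsilon$. As $|\ell_i|_s\to\dist(\ell_i,W)$ when $s\searrow0$, there is $s_\varepsilon>0$ such that $\sum|\ell_i|_s\leq n\varepsilon$ for all $s<s_\varepsilon$. Fix such an $s$.

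Let $x,y\in\R^n$ and $\gamma\in\pi$. Set $z=x-\gamma y$, and round $z-Pz\in\widehat W$ to $\ell\in L_\pi$. The point $\gamma y+\ell$ belongs to the orbit $\pi\cdot y$, so \eqref{eq:rho}, \eqref{eq:norms}, and \eqref{eq:round} give
\begin{equation*}
\rho^s([x],[y])\leq|z-\ell|_s\leq|Pz|_s+|z-Pz-\ell|_s\leq|P(x-\gamma y)|+n\varepsilon.
\end{equation*}
On the other hand, $|P(x-\gamma y)|\leq|x-\gamma y|_s$ by \eqref{eq:norms}. Taking the infimum over $\gamma$ in both estimates, and using \eqref{eq:delta}, we obtain
\begin{equation*}
\delta(\Phi[x],\Phi[y])\leq\rho^s([x],[y])\leq\delta(\Phi[x],\Phi[y])+n\varepsilon.
\end{equation*}
By Subsection~\ref{sub:GH}, $\dGH\big((M_\pi,g^s_W),\widehat W^\perp/\pi^\perp\big)\leq n\varepsilon/2$ for all $s<s_\varepsilon$.
\end{proof}

\begin{remark}
The same computation shows that, for every $s>0$ and every basis $\ell_1,\dots,\ell_k\in L_\pi$ of $\widehat W$,
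\begin{equation*}
\dGH\big((M_\pi,g^s_W),M_\pi/\F_{\widehat W}\big)\leq\tfrac12\big(|\ell_1|_s+\dots+|\ell_k|_s\big).
\end{equation*}
If $W$ is $L_\pi$-generated, this bound is linear in $s$. Freeness of the $\pi$-action was never used, so the bound and Theorem~\ref{thm:A} also hold for compact flat orbifolds $\R^n/\pi$.
\end{remark}

\begin{remark}
Density of the leaves of $\F_W$ in those of $\F_{\widehat W}$, see \cite[Prop.~4.3]{BDMP}, comes out as a by-product. Indeed, \eqref{eq:key} and \eqref{eq:round}, with the seminorm $\dist(\cdot,W)$, place every point of $\widehat W$ within $n\varepsilon$ of $W+L_\pi$, for all small $\varepsilon>0$.
\end{remark}

\section{Smoothness of the collapsed limit}\label{sec:smooth}

In this section, $W=\widehat W$ is $H_\pi$-invariant and $L_\pi$-generated. Let $N=\ker\varphi$, and denote by $\pi^\perp_u\subset\pi^\perp$ the (finite) stabilizer of $u\in W^\perp$. By \eqref{eq:equiv}, we have $\gamma(W+u)=W+\varphi(\gamma)u$ for all $\gamma\in\pi$, and hence
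\begin{equation}\label{eq:stab}
G_W(u)=\varphi^{-1}\big(\pi^\perp_u\big),\qquad\bigcap_{u\in W^\perp}G_W(u)=N.
\end{equation}
The group $N$ acts on $\R^n=W\times W^\perp$ through the first factor only, and contains the lattice $L_\pi\cap W$ of $W$. Thus, $F=W/N$ is a closed flat manifold, and $M_\pi$ is the quotient of $\R^n/N=F\times W^\perp$ by a free isometric action of $\pi/N\cong\pi^\perp$ that covers the given action on $W^\perp$. In particular,
\begin{equation}\label{eq:leaf}
\F_W(u)=(F\times\{u\})/\pi^\perp_u,\qquad\vol\F_W(u)=\vol(F)/|\pi^\perp_u|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We show that each condition holds if and only if $\pi^\perp$ acts freely on $W^\perp$.

(i) If $W^\perp/\pi^\perp$ has no singular points, then the action is free. Conversely, if the action is free, then $W^\perp/\pi^\perp$ is a closed flat manifold, and each point of $W^\perp$ lies in an open ball $B$ disjoint from its images under the nontrivial elements of $\pi^\perp$. Over the image of $B$, the map $\Phi$ is the projection $F\times B\to B$, so $\Phi$ is a fiber bundle.

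(ii) If the action is free, then every leaf is isometric to $F$ by \eqref{eq:leaf}. For the converse, we compare volumes, as in \cite[Prop.~6.10]{BDMP}. Some stabilizer $\pi^\perp_u$ is trivial, since countably many proper affine subspaces cannot cover $W^\perp$. If all leaves have the same volume, then \eqref{eq:leaf} forces every stabilizer to be trivial.

(iii) By \eqref{eq:stab}, the leaf $\F_W(u)$ is exceptional exactly when $G_W(u)\neq N$, that is, when $\pi^\perp_u$ is nontrivial.

(iv) If $A|_{W^\perp}=\Id$, then $\varphi(A,v)$ is a translation, so it is trivial or has no fixed points. Otherwise, $\varphi(A,v)$ is nontrivial, and has a fixed point exactly when $Pv$ lies in $(A-\Id)(W^\perp)=\mathrm{Im}(A-\Id)\cap W^\perp$, that is, when $Pv\in\mathrm{Im}(A-\Id)$.
\end{proof}

\section{Two collapsed limits in odd dimensions}\label{sec:two}

In \cite[Sec.~7]{BDMP}, collapsed limits are told apart by the dimensions of the irreducible summands of their rational holonomy representations. For Theorem~\ref{thm:C}, it is enough to compare the dimensions of the limits. We need the following:

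\begin{theorem}[Hiss--Szczepa\'nski~\cite{HS}]\label{thm:HS}
If $\pi\subset\Iso(\R^n)$ is a Bieberbach group and $n\geq2$, then $\spn_\Q L_\pi$ has a proper nonzero $H_\pi$-invariant $\Q$-subspace.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take a subspace as in Theorem~\ref{thm:HS}, of dimension $0<k<n$. Since $H_\pi$ is finite, this subspace has an $H_\pi$-invariant complement in $\spn_\Q L_\pi$, by Maschke's Theorem. The real spans $W_1$ and $W_2$ of these two $\Q$-subspaces are $H_\pi$-invariant and $L_\pi$-generated, of dimensions $k$ and $n-k$. By Theorem~\ref{thm:A}, the corresponding collapsed limits $M_\pi/\F_{W_1}$ and $M_\pi/\F_{W_2}$ have dimensions $n-k$ and $k$. These differ because $n$ is odd, so the limits are not affinely equivalent.
\end{proof}

\end{document}
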